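\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb Z}\def\RR{\mathbb R}\def\QQ{\mathbb Q}\def\CC{\mathbb C}\def\NN{\mathbb N}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cT{\mathcal T}\def\cR{\mathcal R}
\def\cH{\mathcal H}\def\cP{\mathcal P}\def\cZ{\mathcal Z}
\def\bk{\mathbf k}\def\bm{\mathbf m}\def\bp{\mathbf p}\def\bo{\mathbf 0}
\def\ot{\otimes}\def\cat{\mathrm{cat}}\def\ad{\mathrm{ad}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\re}{Re}
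\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Differentials and the higher Hochschild cohomology]
{Real-normalized differentials and operations on the higher Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all natural operations on the Hochschild complexes with several outputs, the complexes that govern pre-Calabi--Yau structures. For linear categories these operations form an operad which has, over the integers, the homotopy type of chains on an operad of little disks in translation surfaces of all genera. For associative algebras, also in the presence of Hochschild chains, the complex of natural operations computes the homology of strata of meromorphic differentials with real periods. A cochain with $k$ outputs corresponds to a zero of order $k-1$, and a Hochschild chain to a simple pole. No finiteness or Calabi--Yau condition is involved. The Deligne conjecture, and its converse due to Batanin and Markl, are the case of the differential $dz$ on the Riemann sphere.
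\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Hochschild cochain complex of an associative algebra carries an action of chains on the little disks operad. This is the Deligne conjecture, proved for instance in \cite{BB,KS1,MS}. Markl \cite{M} posed the converse problem of finding \emph{all} operations that act naturally on such a complex. Batanin and Markl \cite{BM} made the problem precise by asking for naturality with respect to monoids $A$ in arbitrary symmetric monoidal categories. They proved that, on the morphisms $A^{\ot m}\to A$, the little disks account for everything.

A monoid in a symmetric monoidal category also has morphisms with $k>1$ outputs. They form the \emph{higher Hochschild complexes} $C_{(k)}(A)$ of Kontsevich, Takeda and Vlassopoulos \cite{KTV}, not to be confused with Pirashvili's complexes of the same name. They are the polyvector fields of noncommutative geometry, and pre-Calabi--Yau structures are the Maurer--Cartan elements for the necklace bracket on their cyclic invariants. For a smooth and proper algebra, $C_{(k)}(A)$ computes the morphisms from the identity to the $(1-k)$th power of the Serre functor, which belong to the Hochschild--Serre cohomology of \cite{BFK}. Many individual operations on these complexes are known \cite{KTV,RTW,Y}, but we know of no analogue of the Deligne conjecture for them.

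We formulate and prove such an analogue, together with its converse. The answer involves Riemann surfaces of all genera. {\bf Theorem A} says that the complex of natural operations
\[
C_{(k_1)}(A)\ot\cdots\ot C_{(k_n)}(A)\longrightarrow C_{(l)}(A)
\]
computes the homology of a space of \emph{real-normalized differentials} \cite{GK,KLS}, that is, meromorphic differentials with real periods. They have zeros of orders $k_i-1$, one pole of order $l+1$, and possibly some simple poles. If the operations are required to make sense for linear categories, the simple poles disappear and the surfaces can be sewn to each other. {\bf Theorem B} identifies the operad of natural operations in this case with chains on the resulting topological operad. {\bf Theorem C} extends Theorem A to any number of incoming and outgoing Hochschild chains.

Two consequences are worth stating here. First, already in genus zero the cyclic invariants do not form a Gerstenhaber algebra in the expected way. The Leibniz rule acquires a third term, see Proposition~\ref{zero}. Second, the configurations of points on a cylinder, used by Kontsevich and Soibelman \cite{KS2} to let cochains act on chains, give all such operations. We also answer, for rings with a free additive group, the question about generic algebras raised at the end of \cite{BM}.

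Moduli spaces of curves are known to act on the Hochschild chains of algebras \emph{with additional structure}. For Calabi--Yau algebras see \cite{KS2}, and Wahl's theorem \cite{W} that these are all the formal operations. For pre-Calabi--Yau algebras see \cite{TZ,KTV}, and \cite{Me} for a related graph complex. Our ribbon diagrams are essentially the acyclic ribbon quivers of \cite{KTV}, so the individual operations are not new. In \cite{KTV} the vertices carry the components of a Maurer--Cartan element, the differential changes their numbers of outputs, and one obtains whole moduli spaces. Here the vertices carry arbitrary cochains, and one obtains strata.

The algebraic half of the proof follows the strategy of \cite{BM} and \cite{W}. The geometric half covers a stratum by contractible spaces indexed by diagrams. It builds surfaces level by level, as in the slit pictures of \cite{Bod,KLS}, and uses a convexity of horizontal periods similar to the one in \cite{MW}. No form of the Deligne conjecture is used.

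Two limitations should be noted. When simple poles are present, we identify the complexes of operations with chains on strata, but describe their composition only combinatorially. Moreover, naturality is meant in the sense of \cite{BM}. We do not claim that every homology class of a stratum acts nontrivially on the cohomology of some ordinary algebra.

\medskip\noindent
{\bf Conventions.} The ground ring is $\ZZ$, and $\ZZ_k:=\ZZ/k\ZZ$. Operads are symmetric and coloured, and algebras are unital. Complexes associated to (co)simplicial groups are unnormalized. Singular chains, placed in nonpositive degrees, are denoted by $S_{-*}$. We write $\bk=(k_1,\dots,k_n)$ and $K=k_1+\cdots+k_n$.

\section{Main results}

Let $V$ be a strict symmetric monoidal category enriched in abelian groups, and let $A$ be a monoid in $V$. For $k\ge1$ and $\bm=(m_s)_{s\in\ZZ_k}\in\NN^k$ put
\[
C^{\bm}_{(k)}(A):=V\Big(\bigotimes_{s\in\ZZ_k}A^{\ot m_s},\ \bigotimes_{s\in\ZZ_k}A\Big).
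\]
This is a $k$-fold cosimplicial abelian group. In the direction $s$, the inner cofaces multiply two neighbouring inputs of the $s$th group, and the codegeneracies insert the unit. The first coface multiplies the output $s$ from the left by the first input of the group. The last coface multiplies the output $s+1$ from the right by the last input of the group. The total complex is $C_{(k)}(A)$. For $k=1$ it is the usual Hochschild complex.

Now let $\cA$ be a small $V$-category, with composition written from left to right. An element of $C^\bm_{(k)}(\cA)$ has, for each choice of objects $x_{s,0},\dots,x_{s,m_s}$, $s\in\ZZ_k$, a component
\[
\bigotimes_s\bigotimes_{j=1}^{m_s}\cA(x_{s,j-1},x_{s,j})\longrightarrow\bigotimes_s\cA(x_{s,0},x_{s-1,m_{s-1}}).
\]
Such cochains restrict along fully faithful functors.

\begin{definition}
A \emph{natural operation} of type $(\bm;\bp)=(\bm_1,\dots,\bm_n;\bp)$ is a family of linear maps
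\[
C^{\bm_1}_{(k_1)}(A)\ot\cdots\ot C^{\bm_n}_{(k_n)}(A)\longrightarrow C^{\bp}_{(l)}(A),
\]
one for each pair $(V,A)$, commuting with all linear strict symmetric monoidal functors that preserve the monoid. These operations form a coloured operad $B$. The operad $B^\cat$ is defined in the same way from the pairs $(V,\cA)$, with the additional requirement that the maps commute with restriction along fully faithful functors.
\end{definition}

Let $\cP$ be any dg-operad coloured by the multi-indices in $\NN^k$, $k\ge1$, and equipped with functors from the categories $\Delta^k$ to its category of unary operations. Its \emph{totalization} has the colours $k\ge1$ and the components
\[
\Tot\cP(\bk;l):=\prod_{\bp\in\NN^l}\ \bigoplus_{\bm\in\NN^K}\cP(\bm;\bp),
\]
where the degrees in $\cP(\bm;\bp)$ are raised by $|\bp|-|\bm|$. The composition is matrix multiplication with Koszul signs. The differential is that of $\cP$ plus the commutator with the alternating sum of cofaces. The dg-operads
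\[
\cB:=\Tot B\qquad\text{and}\qquad\cB^\cat:=\Tot B^\cat
\]
act on the higher Hochschild complexes of algebras and of categories, respectively. The part of $\cB$ in which all colours equal $1$ is the operad studied in \cite{BM}.

\begin{definition}
Fix a type $(\bm;\bp)$ and call $1,\dots,n$ the \emph{vertices}. The \emph{letters} are the \emph{inputs} $a_{r,j}$, with $r\in\ZZ_l$ and $1\le j\le p_r$, and the \emph{edges} $e_{i,s}$, with $s\in\ZZ_{k_i}$. The \emph{lines} are the \emph{sectors} $(i,s)$, each a row of $m_{i,s}$ \emph{slots}, and the \emph{roots} $r\in\ZZ_l$, each a single slot.

A \emph{diagram} fills every slot with a possibly empty word, so that each letter occurs exactly once. Write $i\to j$ if an edge of the vertex $i$ occurs in a sector of the vertex $j$. We require that this relation have no cycles, including those of length one.
\end{definition}

A diagram defines an operation. One reads $e_{i,s}$ as the $s$th output of the $i$th cochain, and a word as a product. For instance, write a cochain with two outputs as $f=f^0\ot f^1$. The operation that sends $(f,g)$ to $a\mapsto f^1(a)\,g(f^0(a))$ has the input in the slot of vertex $1$, the letter $e_{1,0}$ in the slot of vertex $2$, and the word $e_{1,1}e_{2,0}$ in the root.

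A line containing $j$ letters has $j+1$ \emph{gaps}, before, between and after the letters. The division into slots is ignored here. We let gaps follow each other by three rules.
\begin{enumerate}
\item[(a)] The gap to the left of an input is followed by the gap to its right.
\item[(b)] The gap to the left of $e_{i,s}$ is followed by the first gap of the sector $(i,s)$.
\item[(c)] The last gap of the sector $(i,s)$ is followed by the gap to the right of $e_{i,s+1}$.
\end{enumerate}
The gaps are thereby arranged into \emph{contours}. There are $l$ open contours, each leading from the first gap of a root to the last gap of a root, and some closed ones.

\begin{definition}
A diagram is \emph{ribbon} if, for each $r$, the contour that starts at the root $r$ passes exactly the inputs $a_{r,1},\dots,a_{r,p_r}$, in this order, and ends at the root $r+1$. The closed contours of a ribbon diagram are its \emph{holes}.
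\end{definition}

\begin{proposition}\label{diagrams}
The diagrams form a basis of $B$. The ribbon diagrams in which each hole is labelled by an element of $O_\bp:=\{(r,j);\ r\in\ZZ_l,\ 0\le j\le p_r\}$ form a basis of $B^\cat$. The ribbon diagrams form an operad $T$ in sets, and those without holes form a suboperad $T_\circ$.
\end{proposition}

We thus have suboperads $\cT:=\Tot\ZZ T\subset\cB$ and $\cT_\circ:=\Tot\ZZ T_\circ\subset\cB^\cat$. We now introduce the spaces that describe them.

\begin{definition}\label{strata}
The space $\cR(\bk;l)$ consists of the isomorphism classes of the following data.
\begin{enumerate}
\item[(a)] A closed connected Riemann surface $\Sigma$, a nonzero meromorphic differential $\omega$, and a real function $h$ on the complement of the poles such that $dh=\im\omega$. We call $h$ the \emph{height}.
\item[(b)] A pole $\infty$ of order $l+1$. All other poles are simple and unlabelled, and $h$ tends to $-\infty$ at each of them.
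\item[(c)] Distinct points $z_1,\dots,z_n$ at which $\omega$ has orders exactly $k_1-1,\dots,k_n-1$. There are no other zeros.
\item[(d)] A counterclockwise numbering by $\ZZ_{k_i}$ of the $k_i$ vertical upward rays issuing from $z_i$.
\item[(e)] A numbering by $\ZZ_l$, clockwise around $\infty$, of the $l$ half-planes that form the set $\{h>c\}$ for large $c$, and a primitive $\xi_r$ of $\re\omega$ on the $r$th of them.
\end{enumerate}
\end{definition}

The topology is the usual one of strata of differentials. The additive constants in $h$ and $\xi_r$ do not affect the homotopy type. If $\Sigma$ has genus $g$ and $b$ simple poles, then
\begin{equation}\label{genus}
\sum_i(k_i-1)=l-1+2g+b.
\end{equation}

\begin{theoremA}
The inclusion $\cT\hookrightarrow\cB$ is a quasi-isomorphism of dg-operads, and the complex $\cB(\bk;l)$ is quasi-isomorphic to $S_{-*}(\cR(\bk;l))$. In particular,
\[
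H^{-j}(\cB(\bk;l))\cong H_j(\cR(\bk;l);\ZZ).
\]
Ribbon diagrams with $b$ holes correspond to differentials with $b$ simple poles.
\end{theoremA}

\noindent
{\bf The operad $\cH$.} For the differential $d(w^k)$ on $\CC$ we give the number $s$ to the upward ray $\arg w=(\pi/2+2\pi s)/k$, and to the half-plane containing it.

\begin{definition}
A point of $\cH(\bk;l)$ is a point of $\cR(\bk;l)$ without simple poles, together with numbers $\rho_1,\dots,\rho_n>0$, such that:
\begin{enumerate}
\item[(a)] a punctured neighbourhood $N$ of $\infty$ is isomorphic to $(\{|w|>1\},d(w^l))$, with $h=\im w^l$ and $\xi_r=\re w^l$;
\item[(b)] the closed $\rho_i$-neighbourhood $D_i$ of $z_i$ in the metric $|\omega|$ is isomorphic to $(\{|w|\le1\},\rho_i\,d(w^{k_i}))$;
\item[(c)] the sets $N,D_1,\dots,D_n$ are pairwise disjoint.
\end{enumerate}
The isomorphisms are made unique by requiring that they preserve the numberings. The composition $\Sigma\circ_i\Sigma'$ replaces the disk $D_i\subset\Sigma$ by the surface $\Sigma'\setminus N'$, equipped with the differential $\rho_i\omega'$ and the height $h(z_i)+\rho_ih'$.
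\end{definition}

This makes $\cH$ a topological operad with colours $k\ge1$. If all colours equal $1$, then by \eqref{genus} the surface is the plane, and we get the operad of disjoint closed little disks.

\begin{theoremB}
The dg-operad $\cB^\cat$ of all natural operations on the higher Hochschild complexes of linear categories is connected to $S_{-*}(\cH)$ by a chain of quasi-isomorphisms of coloured dg-operads. The same holds for the suboperad $\cT_\circ$ of $\cB$.
\end{theoremB}

When all colours equal $1$ there are no holes, so Theorems A and B contain \cite[Theorem B]{BM}.

\medskip\noindent
{\bf Hochschild chains.} For $l,u,v\ge0$ consider the groups
\[
V\Big(\bigotimes_{r}A^{\ot p_r}\ot\bigotimes_{\alpha=1}^uA^{\ot(1+p'_\alpha)},\ A^{\ot l}\ot\bigotimes_{\beta=1}^vA^{\ot(1+q_\beta)}\Big),
\]
where the factors indexed by $r\in\ZZ_l$ are absent if $l=0$. The simplicial structure of Hochschild chains makes them cosimplicial in each $p'_\alpha$ and simplicial in each $q_\beta$. Take the natural operations from $\bigotimes_iC^{\bm_i}_{(k_i)}(A)$ to these groups and totalize, by the product over the cosimplicial indices and the sum over the simplicial ones. We denote the result by $\cB(\bk;l,u,v)$. For $l=0$ it is the complex of natural operations
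\[
C_{(k_1)}(A)\ot\cdots\ot C_{(k_n)}(A)\ot C_*(A)^{\ot u}\longrightarrow C_*(A)^{\ot v}.
\]

Let $\cR(\bk;l,u,v)$ be as in Definition~\ref{strata}, with the following changes. The surface may be disconnected, with $\omega$ nonzero on each component. The pole $\infty$ is absent if $l=0$. There are $u$ further labelled simple poles at which $h\to-\infty$ and $v$ labelled simple poles at which $h\to+\infty$, each with a chosen tangent direction.

\begin{theoremC}
The complex $\cB(\bk;l,u,v)$ is quasi-isomorphic to $S_{-*}(\cR(\bk;l,u,v))$.
\end{theoremC}

For $k_i=1$, $l=0$ and $u=v=1$ the surface is a cylinder, and the space is homotopy equivalent to the space $S^1\times\Conf_n(S^1\times\RR)$ of \cite{KS2}. The case $n=0$ is essentially contained in \cite{W}.

\begin{center}
{\bf Plan for the proofs.}
\end{center}

\noindent
{\bf Section~\ref{s2}.} We prove Proposition~\ref{diagrams} and describe faces and cofaces of diagrams.

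\noindent
{\bf Section~\ref{s3}.} Sliding a letter along a contour does not change the homotopy type. This reduces $\cB$ and $\cB^\cat$ to ribbon diagrams without inputs.

\noindent
{\bf Section~\ref{s4}.} We draw diagrams on surfaces. The surfaces carrying a given diagram form a contractible space, and so do the diagrams on a given surface. This proves Theorem A.

\noindent
{\bf Section~\ref{s5}.} The drawings can be sewn, which gives Theorem B.

\noindent
{\bf Sections~\ref{s6} and \ref{s7}.} We add Hochschild chains, and then work out genus zero and some examples in genus one.

\noindent
{\bf Appendices.} The first contains two lemmas on cosimplicial objects. The second characterizes generic algebras.

\section{Diagrams and natural operations}\label{s2}

\begin{proof}[Proof of Proposition~\ref{diagrams}]
We argue with a universal example, as in \cite[Section 2]{BM}. Let $F$ be the free linear strict symmetric monoidal category on a monoid and on morphisms $o_i\in C^{\bm_i}_{(k_i)}$. By the description of free PROPs \cite{M2}, its morphisms have a basis formed by the directed graphs without directed cycles, with vertices labelled by the $o_i$, the product and the unit, taken modulo the associativity and unit laws. The product and the unit have one output. The corresponding vertices therefore form trees, each rooted at an input of some $o_i$ or at an output of the graph, and such a tree modulo the two laws is a word. So the basis elements containing each $o_i$ exactly once are the diagrams.

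A natural operation is determined by its value on $(o_1,\dots,o_n)$. For integers $u_i$, the endofunctor $o_i\mapsto u_io_i$ multiplies a graph with $j_i$ copies of $o_i$ by $\prod u_i^{j_i}$. By multilinearity and naturality it multiplies the value of the operation by $\prod u_i$. Hence this value is a linear combination of diagrams. Conversely, the universal property of $F$ turns each such combination into a natural operation with that value.

For categories, the components of an element of $C^\bp_{(l)}(\cA)$ are indexed by the maps from $O_\bp$ to the objects of $\cA$. Each such map underlies a fully faithful functor from a category with the object set $O_\bp$. An element of $B^\cat$ is thus the same as a multilinear map, natural in $V$, which is defined for categories with the object set $O_\bp$ and takes values in the component indexed by the identity. Each argument now has finitely many components. The previous reasoning applies to each choice of them.

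The resulting basis consists of the diagrams with an object assigned to each gap. The object does not change under the rules (b) and (c), and it changes from $(r,j-1)$ to $(r,j)$ at the input $a_{r,j}$. The first gap of the root $r$ carries $(r,0)$, and the last gap of the root $r+1$ carries $(r,p_r)$. These conditions force the diagram to be ribbon and determine the objects on the open contours. On each hole the object is constant and arbitrary.

Finally, let $\Gamma$ and $\Gamma'$ be ribbon. The contours of $\Gamma\circ_i\Gamma'$ are obtained from those of $\Gamma$ by replacing the passage along each sector $(i,s)$ with the $s$th open contour of $\Gamma'$, and by adding the holes of $\Gamma'$. So the composite is ribbon, and the number of holes is additive.
\end{proof}

Fix $\bk$ and $l$. For each $\bp$, the diagrams with varying $\bm$ form a $K$-fold simplicial set $X^\bp$. Suppose that the sector $(i,s)$ reads $w_1|\cdots|w_m$. The inner faces concatenate two neighbouring slots, and the degeneracies insert an empty slot. The two outer faces remove the slot $w_1$ or $w_m$ and substitute, respectively,
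\begin{equation}\label{outer}
e_{i,s}\longmapsto w_1\,e_{i,s},\qquad e_{i,s+1}\longmapsto e_{i,s+1}\,w_m.
\end{equation}

A point of the realization $|X^\bp|$ places the slots of each sector at positions $0\le t_1\le\cdots\le t_m\le1$. Each gap of a sector becomes a closed interval, and we regard the gaps of the roots as points. The substitutions \eqref{outer} take place when $t_1=0$ or $t_m=1$. If $w_1$ is not empty, the first one deletes the first gap of the sector, which has length zero, and creates a gap of length zero between $w_1$ and $e_{i,s}$. The second is similar. Comparing this with the rules (b) and (c), we see that \emph{faces change the contours only by deleting and creating gaps of length zero}.

The sets $X^\bp$ are cosimplicial in each $p_r$. Up to renumbering, an inner coface replaces $a_{r,j}$ by $a_{r,j}a_{r,j+1}$. The first coface writes a new input at the beginning of the root $r$, and the last one writes a new input at the end of the root $r+1$. The codegeneracies erase an input. For $B^\cat$, an operator $\phi$ of $\Delta$ also changes a label $(r,j)$ to $(r,\phi(j))$. The ribbon diagrams form a subobject $T^\bp\subset X^\bp$.

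\section{Sliding a letter along a contour}\label{s3}

A \emph{stretch} of a diagram is a maximal sequence of gaps in which each follows the previous one by the rule (b) or (c). It is the part of a contour between two consecutive inputs or ends. For a closed contour without inputs, the stretch is by definition the doubly infinite sequence that winds around it.

\begin{lemma}\label{slide}
Let $Y$ be a multisimplicial set of diagrams, possibly with additional data. Suppose that a stretch $(g_\nu)$ is chosen in each of them, compatibly with faces and degeneracies. Let $Y'$ be obtained by choosing an index $\nu$ and writing one new letter into the gap $g_\nu$, in all possible ways. Then erasing this letter is a homotopy equivalence $|Y'|\to|Y|$.
\end{lemma}

\begin{proof}
By the gluing lemma and induction over skeleta, it suffices to show that the pullback of $Y'$ to each multisimplex $\Delta^\bm$ of $Y$ is contractible. At a point $t\in\Delta^\bm$ the gap $g_\nu$ is an interval $[\alpha_\nu(t),\beta_\nu(t)]$, each end of which is a constant or one of the coordinates. The positions of the new letter in this gap form the convex polytope
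\[
Q_\nu=\{(t,u);\ \alpha_\nu(t)\le u\le\beta_\nu(t)\}.
\]
The outer faces \eqref{outer} identify $(t,\beta_\nu(t))\in Q_\nu$ with $(t,\alpha_{\nu+1}(t))\in Q_{\nu+1}$.

The pullback is the union of the $Q_\nu$ with exactly these identifications. Indeed, a point of the realization has a unique representative in which all slots of the sectors are nonempty and lie at distinct interior points. Over such a representative the claim follows by bringing the new letter to this form as well. Passing to this representative changes the stretch only by gaps of length zero.

The pullback is therefore a chain of convex polytopes, consecutive ones being glued along a copy of $\Delta^\bm$. It is contractible.
\end{proof}

\begin{proposition}\label{reduction}
{\rm(i)} Erasing all inputs is a homotopy equivalence $|T^\bp|\to|T^\bo|$. The complex $\cT(\bk;l)$ is quasi-isomorphic to the chain complex of $T^\bo$.

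{\rm(ii)} The inclusions $\cT\subset\cB$ and $\cT_\circ\subset\cB^\cat$ are quasi-isomorphisms.
\end{proposition}

\begin{proof}
(i) Erase the inputs one at a time and apply Lemma~\ref{slide}. Erasing all of them is a cosimplicial map to the constant object $T^\bo$, so the second claim follows from Lemma~\ref{EM}.

(ii) The \emph{pattern} of a diagram is the following permutation of the set of inputs and roots. It sends a root to the first input on the contour starting there, and an input to the next input on its contour. If there is no such input, it takes instead the root at which the contour ends. Faces and degeneracies preserve the pattern, so $X^\bp$ is a disjoint union of multisimplicial sets $X_x$ indexed by the patterns $x$.

A coface inserts a new element into a cycle of $x$ next to a given element, and a codegeneracy removes an element from its cycle. So the patterns that occur form an $l$-fold cosimplicial set $P$. Each coface $d:X_x\to X_{dx}$ has a left inverse which erases the new input. In $X_{dx}$ this input may lie anywhere in the stretch between its two prescribed neighbours. By Lemma~\ref{slide}, $d$ is a homotopy equivalence. Thus Lemma~\ref{cosimplicial} applies to the groups $M_x=H_q(X_x)$, in each of the $l$ directions.

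Consider the direction $r$ and a pattern with $p_r=0$. The two cofaces put the new input at the beginning of the root $r$ and at the end of the root $r+1$. They give the same pattern exactly when the contour starting at $r$ passes no input and ends at $r+1$. These patterns generate, in the direction $r$, all patterns that satisfy the ribbon condition for the index $r$. This condition is preserved by the operators in the other directions.

We may therefore impose the ribbon conditions one at a time. By Lemma~\ref{cosimplicial}, no step changes the cohomology of the total cochain complex of $H_q(X^\bullet)$. After $l$ steps we arrive at $H_q(T^\bullet)$, and Lemma~\ref{EM} shows that $\cT\subset\cB$ is a quasi-isomorphism.

For $\cB^\cat$, define the pattern as the function $O_\bp\to\NN$ that counts the holes with each label. Cofaces are injective on labels, so they are again homotopy equivalences between the corresponding pieces, by Lemma~\ref{slide}. For $p_r=0$ the two cofaces agree exactly when no hole has the label $(r,0)$. These patterns generate all patterns without labels of the form $(r,j)$. After $l$ steps no holes remain.
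\end{proof}

\section{Arc systems and proof of Theorem A}\label{s4}

Write $\cR=\cR(\bk;l)$. If $n=0$, then both $\cR$ and $T^\bo$ are a point for $l=1$ and empty otherwise. We assume from now on that $n\ge1$. We use two standard facts about meromorphic differentials.

First, the flat metric on the complement of the poles is complete. The end at a simple pole is a half-infinite cylinder. The end at a pole of order $l+1$ is glued cyclically from $2l$ half-planes, possibly separated by half-strips, and each end of this shape comes from such a pole \cite[Section 2]{Boi}.

Second, let $Z=\{z_1,\dots,z_n\}$. The periods of $\omega$ on a basis of $H_1(\Sigma\setminus\{\text{poles}\},Z)$ are local coordinates on the stratum of all differentials with the given orders of zeros and poles \cite[Corollary 2.3]{BCGGM}.

For a point of $\cR$ put $y_i:=h(z_i)$. Let $\widehat\Sigma$ be obtained by removing the poles, replacing each $z_i$ by its circle of directions, and adding a line at height $+\infty$ to each of the $l$ upper half-planes. We call the $r$th added line the root $r$, and orient it by $\xi_r$. The upward ray $s$ at $z_i$ gives a point $q_e$ of the circle, where $e=e_{i,s}$. We call the counterclockwise arc from the ray $s$ to the ray $s+1$ the sector $(i,s)$.

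\begin{definition}
Let $\Gamma$ be a diagram without inputs. An \emph{arc system} of type $\Gamma$ consists of disjoint embedded arcs $\gamma_e$ in $\widehat\Sigma$, one for each edge. The arc $\gamma_e$ starts vertically from $q_e$ and ends in the interior of the line that contains the letter $e$. On each line the endpoints occur in the order of the letters.

The system is \emph{upper} if $h>y_i$ on each arc issuing from $z_i$, except at its initial point. A \emph{marking} of type $\Gamma$ is an isotopy class of arc systems that contains an upper one. The endpoints may slide along the lines during an isotopy.
\end{definition}

Let $U_\Gamma$ be the space of points of $\cR$ with a marking of type $\Gamma$. The isotopy classes of all arc systems form a covering space of $\cR$, and having an upper representative is an open condition. So $U_\Gamma\to\cR$ is a local homeomorphism.

The disjoint union of the $U_\Gamma$ is a multisimplicial space $U_\bullet$ over $\cR$. Inner faces and degeneracies do not change the arcs. The outer faces \eqref{outer} prolong the arcs of $w_1$ along the left side of $\gamma_{e_{i,s}}$, or those of $w_m$ along the right side of $\gamma_{e_{i,s+1}}$. The prolonged arcs are again upper.

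For $c\in\RR$, let $\Sigma_c$ be the part $h>c$ of $\widehat\Sigma$, metrically completed by a lower boundary $M_c$. This boundary consists of $l$ lines and finitely many circles. A point $z_i$ with $y_i=c$ appears in $M_c$ as $k_i$ distinct points, which we again denote by $q_e$.

\begin{lemma}\label{collar}
Suppose that upper arcs are given for all vertices higher than $c$. Cutting $\Sigma_c$ along them gives a product $M_c\times[0,1]$. Its upper side runs along the contours of the diagram formed by these vertices.
\end{lemma}

\begin{proof}
This is clear if no vertex is higher than $c$. Assume it for $c$, and let $c'<c$ be such that no $y_i$ lies strictly between them. The arcs of the vertices at height $c$ lie in $\Sigma_c$ and cross the product from its lower to its upper side. They cut it into pieces, each a product over one component of $M_c\setminus\{q_e\}$.

The vertical flow shows that the part between the heights $c'$ and $c$ is a product over $M_{c'}$. Here $M_{c'}$ is obtained by cutting $M_c$ at the points $q_e$ and joining the part to the left of $q_{e_{i,s}}$ to the part to the right of $q_{e_{i,s+1}}$. The pieces thus combine into a product over $M_{c'}$. Its upper side descends along the left side of $\gamma_{e_{i,s}}$, follows the sector $(i,s)$, and ascends along the right side of $\gamma_{e_{i,s+1}}$. These are the rules (b) and (c).
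\end{proof}

For $c\ll0$, the lines of $M_c$ join the left end of the root $r$ to the right end of the root $r+1$, and the circles surround the simple poles. Hence $U_\Gamma$ is empty unless $\Gamma$ is ribbon, and the holes correspond to the simple poles. We also see that the punctured surface retracts onto the graph formed by the arcs.

Define the \emph{period} of an arc by $x_e:=\int_{\gamma_e}\re\omega$ if it ends in a sector. If it ends in the root $r$, subtract the value of $\xi_r$ at the endpoint. Periods are invariant under isotopy.

Let $\widetilde W$ be the universal cover of a component $W$ of the product in Lemma~\ref{collar}, and let $\xi$ be a primitive of $\re\omega$ on $\widetilde W$. It identifies the lower side of $\widetilde W$ with $\RR$. For a gap $g$ on the upper side, let $\xi(g)$ be the constant value of $\xi$ on $g$ if $g$ lies in a sector, and that of $\xi-\xi_r$ if $g$ lies in the root $r$. An arc that crosses $\widetilde W$ from $q_e$ to $g$ has the period
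\begin{equation}\label{period}
x_e=\xi(g)-\xi(q_e).
\end{equation}
When the contour descends or ascends along an arc, $\xi(g)$ decreases or increases by the period of this arc. So the differences $\xi(g)-\xi(g')$ are linear combinations of the periods of the higher arcs, with coefficients determined by the diagram. The same holds for the circumference $\lambda>0$ of $W$, if $W$ is an annulus.

\begin{lemma}\label{cell}
The space $U_\Gamma$ is contractible for each $\Gamma\in T^\bo$.
\end{lemma}

\begin{proof}
The arcs form a basis of the first homology of the punctured surface relative to $Z$ and to one point in each upper half-plane. On $\cR$ the imaginary parts of all periods relative to $Z$ are determined by the $y_i$. By the theorem on period coordinates,
\[
(x,y):U_\Gamma\longrightarrow\RR^K\times\RR^n
\]
is therefore a local homeomorphism. The vector $y$ lies in the nonempty convex set
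\[
\Omega=\{y;\ y_i<y_j\text{ whenever }i\to j\}.
\]
Fix $y\in\Omega$. We construct all marked surfaces with these heights, starting from $l$ half-planes and working downwards.

Suppose that $\Sigma_c$ and the arcs of the vertices higher than $c$ have been constructed, where $c$ is one of the $y_i$. Consider a component $W$. The diagram prescribes which edges $e_1,\dots,e_j$ of the vertices at height $c$ end on its upper side, in which gaps, and in which order. Lift these gaps, in this order and within one turn, to gaps $g_1,\dots,g_j$ of $\widetilde W$. By \eqref{period}, the period $x_{e_\nu}$ is equivalent to the position $\xi(g_\nu)-x_{e_\nu}$ of the initial point of the lifted arc. Disjoint arcs with these ends exist if and only if
\begin{equation}\label{ineq}
\xi(g_1)-x_{e_1}<\cdots<\xi(g_j)-x_{e_j}<\xi(g_1)-x_{e_1}+\lambda,
\end{equation}
where the last inequality is omitted if $W$ is a strip. They are then unique up to an isotopy of $\Sigma_c$ that fixes $M_c$ and the higher arcs. Such an isotopy keeps the arcs of lower vertices upper.

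The system \eqref{ineq} always has solutions. The points $q_e$ determine the regluing of $M_c$ described in Lemma~\ref{collar}, and hence the surface down to the next height. After the last step we attach lower half-planes and half-cylinders. Since $\Gamma$ is ribbon, the half-planes form a single pole of order $l+1$. The surface is connected because each vertex is joined by arcs to a root. We have obtained a point of $U_\Gamma$.

This shows that $(x,y)$ is injective, so it identifies $U_\Gamma$ with an open subset of $\RR^K\times\Omega$. The fibre over each $y\in\Omega$ is nonempty and is cut out by the inequalities \eqref{ineq}, which are linear in $x$. The fibres are therefore convex. A partition of unity gives a section over $\Omega$, and the linear homotopy retracts $U_\Gamma$ onto it.
\end{proof}

The proof also shows that two upper systems on the same surface, with the same diagram and the same periods, are isotopic through upper systems.

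\begin{lemma}\label{fibre}
For each point of $\cR$, the multisimplicial set of its markings is contractible.
\end{lemma}

\begin{proof}
Order the $K$ edges so that the heights of their vertices weakly decrease. Let $Y_j$ be the multisimplicial set of upper systems of the first $j$ arcs, with their letters distributed into slots, up to isotopy through upper systems. The faces are defined because a vertex that receives an arc is strictly higher than the source of this arc, so all its own arcs are present. Then $Y_0$ is a point, and $Y_K$ is the set of markings by the preceding remark.

Let $e$ be the edge number $j+1$, issuing at height $c$. Given an element of $Y_j$, cut the product of Lemma~\ref{collar} further along those arcs from height $c$ that are already present. The piece containing $q_e$ is a disk or an annulus. Choose a lift of $q_e$ to its universal cover. The upper side of this cover is a stretch of the diagram of the higher vertices, if we treat the edges from height $c$ as inputs.

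The isotopy classes of $\gamma_e$ correspond exactly to the gaps of this stretch. Different lifts of one gap give different classes, since their periods differ by a nonzero multiple of $\lambda$. The outer faces prolong arcs along the contours, so this description is compatible with them. By Lemma~\ref{slide}, $|Y_{j+1}|\to|Y_j|$ is a homotopy equivalence.
\end{proof}

The next step is a homological form of a familiar principle, cf.\ the appendix of \cite{Se}.

\begin{proposition}\label{cover}
The map from the total complex of $S_*(U_\bullet)$ to $S_*(\cR)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
For a local homeomorphism $U\to\cR$, let $\ZZ[U]$ be the free abelian sheaf on its sheaf of sections. Its stalks are the free abelian groups on the fibres. By Lemma~\ref{fibre}, the total complex of $\ZZ[U_\bullet]$ is a resolution of the constant sheaf $\ZZ$.

Let $G$ be an abelian group and $I$ an injective resolution of the constant sheaf $G$ on $\cR$. The complex $\Hom(\ZZ[U],I)$ computes $H^*(U;G)$. Since $\Hom(-,I)$ preserves quasi-isomorphisms, $U_\bullet\to\cR$ induces an isomorphism on cohomology with coefficients in $G$. All the spaces are manifolds, so sheaf cochains may be replaced by singular ones. As $G$ is arbitrary, the proposition follows.
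\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{cell}, the total complex of $S_*(U_\bullet)$ also maps quasi-isomorphically to the chain complex of $T^\bo$. Combine this with Propositions~\ref{cover} and \ref{reduction}.
\end{proof}

\section{Sewing and proof of Theorem B}\label{s5}

An arc system on a surface in $\cH(\bk;l)$ is \emph{adapted} if each arc issuing from $z_i$ has the following properties. It leaves $D_i$ along the upward radius and then stays strictly above $D_i$. It meets the disks again only if it ends at some $z_j$. In that case it meets $D_j$ in a radius, it meets no other disk, and all of $D_j$ lies strictly above $D_i$.

For $\Gamma\in T_\circ$, let $U^\ad_\Gamma$ be the space of points of $\cH$ with a marking that has an adapted representative and whose type is $\Gamma$ with the inputs erased. Let $\cR_\circ\subset\cR$ be the part without simple poles.

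\begin{lemma}\label{shrink}
The forgetful map $\cH\to\cR_\circ$ is a weak equivalence, and so is $U^\ad_\Gamma\to U_\Gamma$ for each $\Gamma\in T_\circ^\bo$.
\end{lemma}

\begin{proof}
On $\cR_\circ$ the residue at $\infty$ vanishes. Let $\cR'\subset\cR_\circ$ be the subspace on which the functions $\xi_r+\sqrt{-1}\,h$ are restrictions of a single primitive of $\omega$ near $\infty$. Then $\cR_\circ\cong\cR'\times\RR^{l-1}$, and $\cH$ is a subspace of $\cR'\times(0,\infty)^n$.

Let $(t,u)\in(0,1]^2$ act on the latter space by multiplying $\omega$, $h$ and the $\xi_r$ by $t$, and the $\rho_i$ by $tu$. This action preserves $\cH$. It moves each compact set into $\cH$, because small $u$ makes the disks standard and disjoint, and small $t$ then provides the neighbourhood $N$. Hence the inclusion of $\cH$ is a weak equivalence.

The action preserves adapted systems. Each marking is adapted to all sufficiently small disks, locally uniformly on $U_\Gamma$. So the same argument proves the second claim.
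\end{proof}

\begin{lemma}\label{sew}
The spaces $\widetilde T(\bm;\bp):=\coprod_{\Gamma\in T_\circ(\bm;\bp)}U^\ad_\Gamma$ form a topological operad, and the projections to $T_\circ$ and to $\cH$ preserve the composition. The cosimplicial operators of $T_\circ$ lift functorially to $\widetilde T$, and their lifts project to the units of $\cH$.
\end{lemma}

\begin{proof}
By Lemma~\ref{collar}, the complement of an upper system on a surface without simple poles consists of $l$ disks, one for each open contour. So a marking extends, uniquely up to isotopy, by disjoint \emph{input arcs}, leading from the $r$th lower half-plane to the positions of the inputs $a_{r,1},\dots,a_{r,p_r}$.

Let $(\Gamma,\Sigma,\gamma)$ and $(\Gamma',\Sigma',\gamma')$ be composable at $i$, with adapted representatives. By the maximum principle, $|h'|\le1$ on $\Sigma'\setminus N'$. Push the arcs of $\gamma'$ into a thin neighbourhood of the union of $\Sigma'\setminus N'$ and the upward rays of $N'$. Move the points of height at most $1$ horizontally, and keep the others above the height $1$. The system remains adapted. After the sewing, the thin neighbourhood of $\Sigma'\setminus N'$ occupies the place of a slightly enlarged disk $D_i$. We may assume that this disk misses the other disks and meets the arcs of $\gamma$ only in radii.

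Now continue the bundle of arcs of $\gamma$ that arrives in the $j$th slot of the sector $(i,s)$ along parallel copies of the input arc of $a_{s,j}$ in $\Sigma'$. Continue the bundle that arrives at the root $s$ of $\Sigma'$ along parallel copies of $\gamma_{e_{i,s}}$. An arc that has to carry an empty bundle is erased. This gives an arc system of type $\Gamma\circ_i\Gamma'$ on $\Sigma\circ_i\Sigma'$.

This system is adapted. An arc entering the sewn part comes from a disk strictly below $D_i$, so the whole sewn part, and everything reached along the arcs $\gamma_{e_{i,s}}$, lies above that disk. An arc starting in the sewn part is adapted there. If it leaves, it follows some $\gamma_{e_{i,s}}$, which stays above $D_i$ and ends in a root or in a disk strictly above $D_i$.

On isotopy classes the construction is the substitution of parallel copies of arcs in surfaces glued along circles. It is therefore well defined, associative, equivariant, and locally constant in families. The lift of a cosimplicial operator consists of its diagram, the unit of $\cH$, and the marking by the upward rays. Precomposition with these lifts gives the faces and degeneracies of Section~\ref{s4}.
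\end{proof}

\begin{proof}[Proof of Theorem B]
Put $Q:=S_{-*}(\cH)$. Let $Q^c$ be the operad with $Q^c(\bm;\bp):=Q(\bk;l)$, in which all cosimplicial operators are units. Lemma~\ref{sew} gives maps of dg-operads
\[
\cB^\cat\longleftarrow\cT_\circ\longleftarrow\Tot S_{-*}(\widetilde T)\longrightarrow\Tot Q^c .
\]
The first is a quasi-isomorphism by Proposition~\ref{reduction}. The spaces $U^\ad_\Gamma$ are weakly contractible by Lemmas~\ref{cell} and \ref{shrink}, so the second is one by Lemma~\ref{EM}.

For the third map it suffices, by Lemma~\ref{EM} again, to fix $\bp$. For $\bp=\bo$ the claim follows from Proposition~\ref{cover} and Lemma~\ref{shrink}. For general $\bp$ the map factors through erasing the inputs, which is a quasi-isomorphism by Proposition~\ref{reduction}(i) and the contractibility of the $U^\ad_\Gamma$.

It remains to compare $\Tot Q^c$ with $Q$. We have
\[
\Tot Q^c(\bk;l)=\Hom\big(E^{\ot l},E^{\ot K}\ot Q(\bk;l)\big),
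\]
where $E$ is the unnormalized chain complex of a point. It is the direct sum of $\ZZ$ in degree zero and a contractible complex. The maps that send $\ZZ$ into $\ZZ\ot Q$ form a dg-suboperad $\cZ\subset\Tot Q^c$. Both this inclusion and the restriction $\cZ\to Q$ are quasi-isomorphisms of dg-operads.
\end{proof}

\section{Hochschild chains and proof of Theorem C}\label{s6}

We go through the proof of Theorem A and list the additions.

\medskip\noindent
{\bf Diagrams.} The incoming chain $\alpha$ contributes inputs $a_{\alpha,0},\dots,a_{\alpha,p'_\alpha}$. The outgoing chain $\beta$ contributes a \emph{circular line} with slots $w_0|\cdots|w_{q_\beta}$. Its last face moves $w_{q_\beta}$ to the front of $w_0$, and its other faces concatenate neighbouring slots. The first part of Proposition~\ref{diagrams} holds with the same proof.

In the realization, the slot $w_0$ stays at the position $0$. We add the rule that the last gap of a circular line is followed by its first gap, and allow this step in stretches. The last face again changes the contours only by gaps of length zero, so the proof of Lemma~\ref{slide} is unchanged.

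\medskip\noindent
{\bf Reduction.} Patterns are defined as before. For $p'_\alpha=0$, the two cofaces replace $a_{\alpha,0}$ by $a_{\alpha,0}a_{\alpha,1}$ and by $a_{\alpha,1}a_{\alpha,0}$. They give the same pattern exactly when $a_{\alpha,0}$ is the only input on a closed contour. The proof of Proposition~\ref{reduction} thus reduces $\cB(\bk;l,u,v)$ to the chains on the multisimplicial set of diagrams with the following properties. Their only inputs are the $a_{\alpha,0}$, each alone on a closed contour, and each open contour leads from a root $r$ to the root $r+1$.

\medskip\noindent
{\bf Markings.} At each labelled simple pole, add to $\widehat\Sigma$ a circle at infinite height. The tangent direction marks a point on it. The circle of an outgoing pole, cut at this point, is the circular line $\beta$. It has a horizontal coordinate $\xi_\beta\in(0,\lambda_\beta)$, where $\lambda_\beta$ is its circumference, and we use $\xi_\beta$ like $\xi_r$ in the definition of periods. The last face drags the endpoints of $w_{q_\beta}$ across the marked point. For each incoming pole we add an arc from its marked point, at height $-\infty$, to the position of $a_{\alpha,0}$.

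Lemma~\ref{collar} now starts from $l$ half-planes and $v$ half-cylinders, and is otherwise unchanged. In Lemma~\ref{cell} we include in the vector $x$ the numbers $\lambda_\beta>0$ and the periods of the new arcs. The arcs and the upper circles form a basis of the relative homology, so $(x,y)$ are again local coordinates. A component that contains no $z_i$ is a plane or a cylinder, for which this is immediate.

Crossing the marked point of the circular line $\beta$ adds $\lambda_\beta$ to $\xi(g)$, so the inequalities \eqref{ineq} remain linear. The arc of $a_{\alpha,0}$ is treated after all vertices. It is alone in its annulus, so its period is unconstrained, and this period determines both the marked point and the isotopy class. In Lemma~\ref{fibre} these arcs are added last, each along a doubly infinite stretch. Proposition~\ref{cover} then completes the proof of Theorem C. \qed

\section{Genus zero and genus one}\label{s7}

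The group $\ZZ_k$ acts on $C_{(k)}(A)$ by rotating the outputs together with the groups of inputs. In $\cH$ it renumbers the rays. In the next proposition we work over $\QQ$ and restrict to the invariants of these actions. We call an operation \emph{of genus zero} if $l=1+\sum(k_i-1)$. By \eqref{genus}, this is the largest possible value of $l$, and it means that $g=b=0$.

\begin{proposition}\label{zero}
For each $\bk$, the cohomology of the complex of natural operations of genus zero on the cyclic invariants is $H_{-*}(\Conf_n(\CC);\QQ)$. The binary classes are a commutative associative product and a bracket of degree $-1$. For $f_i\in H(C_{(k_i)}(A))^{\ZZ_{k_i}}$ they satisfy, with Koszul signs understood,
\[
\{f_1,f_2f_3\}=\{f_1,f_2\}f_3+\{f_1,f_3\}f_2-\frac{k_1-1}{k_2+k_3-1}\,\{f_2,f_3\}f_1 .
\]
\end{proposition}

\begin{proof}
We can write $\omega=l\prod(z-z_i)^{k_i-1}dz$, where the numbering at $\infty$ fixes the coordinate $z$ up to translation. The numbering at $z_i$ is given by the argument $\theta_i$ of the ray $0$, subject to
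\begin{equation}\label{angles}
k_i\theta_i+\sum_{j\ne i}(k_j-1)\arg(z_i-z_j)\equiv\pi/2\pmod{2\pi}.
\end{equation}
So $\cH(\bk;l)$ is homotopy equivalent to a covering of $\Conf_n(\CC)$ with the group $\prod\ZZ_{k_i}$. The group $\ZZ_l$ acts on the base by rotations, hence trivially on its homology. This gives the first claim. The product is the class of a point, so it is commutative and associative.

A class in $H_1(\Conf_n(\CC);\QQ)$ is determined by the winding numbers $w_{ij}$ of the differences $z_i-z_j$. Let the bracket be the class with $w_{12}=1$. The three products on the right of the formula form the basis dual to $w_{12},w_{13},w_{23}$.

On the left, the point $z_1$ goes once around a small disk of colour $k_2+k_3-1$, into which a fixed surface with $z_2$ and $z_3$ is sewn. So $w_{12}=w_{13}=1$. By \eqref{angles}, the rays of this disk rotate by $-(k_1-1)/(k_2+k_3-1)$ turns, and the sewn surface rotates with them. Passing to a multiple of the loop that closes up in the covering, we find that this number is $w_{23}$.
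\end{proof}

For $k_1>1$, no rescaling of the bracket removes the third term, because the three classes on the right are linearly independent.

\begin{example}
For $n=l=1$ all edges lie in the root, so $\cB(k;1)$ has cohomology $\ZZ^{k!}$, concentrated in degree zero. On cochains without inputs, the generators multiply the outputs in some order. The operation $f\mapsto f^0f^1$ has a hole. It corresponds to a sphere with a simple pole, and its class does not extend to categories. The operation $f\mapsto f^0f^1f^2$ has no hole. It corresponds to a torus with a double zero.
\end{example}

\begin{example}
Let us compute the cohomology of $\cB^\cat(2,2;1)$, which has genus one. Suppose that both edges of one vertex lie in the root. They create one open and one closed contour. To leave no hole, the other vertex must place one edge on each contour. These diagrams form an annulus. The choice of the first vertex, of the order of its edges, and of the edge placed on the closed contour gives eight annuli.

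The annuli meet at the eight words in which the edges of the two vertices alternate. Each annulus contains two of these words, which differ by a cyclic rotation. We obtain two closed chains of four annuli each. Hence
\[
H^0(\cB^\cat(2,2;1))\cong\ZZ^2,\qquad H^{-1}(\cB^\cat(2,2;1))\cong\ZZ^{10},
\]
and the other groups vanish.
\end{example}

\begin{remark}
A closed Riemann surface with a nonzero tangent vector carries a unique real-normalized differential whose only singularity is the corresponding double pole \cite{GK,KLS}. Take the spaces $\cR_\circ(\bk;1)$ with all $k_i\ge2$ and $\sum(k_i-1)=2g$, and forget the numberings and the constants. They become the strata of a decomposition of the whole moduli space of genus $g$ curves with a tangent vector. In this sense every Riemann surface acts on the higher Hochschild complexes of every linear category.
\end{remark}

\appendix

\section{Cosimplicial sets with coefficients}

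The following lemma is the Eilenberg--Moore comparison theorem \cite[Theorem 5.5.11]{We}, applied to the second page of the spectral sequence of the filtration by $|\bp|$. This filtration is complete and exhaustive.

\begin{lemma}\label{EM}
Let $C^\bullet\to D^\bullet$ be a map of multicosimplicial chain complexes. Suppose that $H_q(C^\bullet)\to H_q(D^\bullet)$ induces a quasi-isomorphism of the total cochain complexes for each $q$. Then the map of product totalizations is a quasi-isomorphism.
\end{lemma}

For constant coefficients the next statement is used in \cite{W}. Its proof is an abstract form of the decomposition by simple permutations in \cite{M,BM}.

\begin{lemma}\label{cosimplicial}
Let $P$ be a cosimplicial set, and let $P_0\subset P$ be the cosimplicial subset generated by the elements $x\in P^0$ with $d^0x=d^1x$. Let $M$ be a cosimplicial abelian group with $M^p=\bigoplus_{x\in P^p}M_x$. Suppose that each operator $\phi$ maps $M_x$ to $M_{\phi x}$, and does so isomorphically if it is a coface. Then the inclusion $\bigoplus_{x\in P_0}M_x\subset M$ is a quasi-isomorphism.
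\end{lemma}

\begin{proof}
Call an element \emph{primitive} if it is not in the image of a coface. Each $x\notin P_0$ has the form $\phi y$, with $\phi:[q]\to[p]$ injective and $y\notin P_0$ primitive. Conversely, no such $\phi y$ lies in $P_0$, because $\phi$ has a retraction.

We claim that the expression is unique. Let $\phi y=\psi z$ be two of them, and let $\sigma$ be a retraction of $\phi$. Then $y=\sigma\psi z$, so $\sigma\psi$ is surjective. By symmetry, $y$ and $z$ have the same degree. Hence $\sigma\psi$ is the identity and $y=z$. It follows that $\phi$ and $\psi$ have the same retractions.

For $q\ge1$ this implies $\phi=\psi$. Indeed, for $1\le t\le q$, the least element of $\sigma^{-1}(t)$ ranges over all integers in $(\phi(t-1),\phi(t)]$ as $\sigma$ varies. For $q=0$ and $\phi\ne\psi$, a surjection $[p]\to[1]$ separating $\phi(0)$ from $\psi(0)$ gives $d^0y=d^1y$, contrary to $y\notin P_0$.

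The quotient complex is therefore the direct sum of the complexes $M_y\ot L_q$, where $L_q^p$ is spanned by the injections $[q]\to[p]$. An injection is determined by the numbers of omitted points before, between and after its values. This identifies $L_q$, up to a shift, with the tensor product of $q+2$ copies of the contractible complex
\[
\ZZ\xrightarrow{1}\ZZ\xrightarrow{0}\ZZ\xrightarrow{1}\cdots.\qedhere
\]
\end{proof}

\section{Generic algebras}

In \cite{BM} a ring is called \emph{generic} if the natural operations with $k_i=l=1$ act faithfully on its cochains, and a characterization of such rings is asked for.

\begin{theorem}
Let $A$ be a ring whose additive group is free. The following are equivalent:
\begin{enumerate}
\item[(i)] the whole operad $B$ acts faithfully on the higher Hochschild cochains of $A$;
\item[(ii)] $A$ is generic;
\item[(iii)] $A\ot\QQ$ satisfies no polynomial identity.
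\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). A polynomial identity can be made multilinear with integer coefficients. It is then a nonzero operation with $n=0$ that acts trivially. So (ii) implies (iii).

Assume (iii) and fix a type. We use the Capelli polynomial, as in \cite{BK}. Let $w_1,\dots,w_N$ be all words without repeated letters, including the empty one. In the letters and in new variables $t_j$, form the polynomial
\[
\sum_{\sigma\in S_N}\sgn(\sigma)\,w_{\sigma(1)}t_1w_{\sigma(2)}\cdots t_{N-1}w_{\sigma(N)}.
\]
It is nonzero, since its monomials are distinct, and it is homogeneous in each variable. So it has a nonzero value at some elements of $A$. As it is alternating in the $w_j$, the values $\bar w_j\in A$ of the words are linearly independent.

Choose a linear form $A\to\ZZ$ for each slot of each sector. Let the $i$th cochain be the product of the forms in its slots, multiplied by $\bigotimes_s\bar e_{i,s}$. Evaluate a diagram on these cochains and on the inputs $\bar a_{r,j}$. The result is obtained by applying the chosen forms to the tensor $\bigotimes\bar w$ of the words in all its slots. Distinct diagrams give linearly independent tensors. Since $A$ is free, a nonzero combination of these tensors is detected by suitable forms. This proves (i).
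\end{proof}

\noindent
{\bf Problem.} Extend the sewing of Section~\ref{s5} to differentials with simple poles, where the residue at $\infty$ obstructs it. Decide also whether every nonzero class in $H_*(\cH)$ acts nontrivially on the higher Hochschild cohomology of some dg-category.

\end{document}
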